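\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amsfonts,amsthm,xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\frechet}{Fr\'echet\xspace}
\newcommand{\FD}{D_{\mathcal F}}
\newtheorem{fact}[theorem]{Fact}
\nolinenumbers
\hideLIPIcs

\title{On the Discrete \frechet Distance in a Graph, without Distance Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Discrete \frechet Distance in a Graph, without Distance Oracles}

\begin{document}
\maketitle

\begin{abstract}
Driemel, van der Hoog and Rotenberg showed how to approximate the discrete \frechet distance between a $\kappa$-straight path $P$ and a walk $Q$ in a planar graph $G$. Their proofs, and the later simplification of them, rest on planar distance oracles. We give a short proof that uses no oracle. Cut $P$ into blocks and colour the blocks periodically. A vertex is then close to at most one block of each colour, so one shortest-path computation per colour reveals the whole free space.

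This solves the $(1+\eps)$-approximate decision problem in $O((1+\kappa/\eps)(|G|+|Q|))$ time in every graph. In particular, four shortest-path computations give the main theorem of Driemel et al., the factor $\kappa+1$, in linear time. Applying the same colouring to separator paths gives their $(1+\eps)$-approximation theorem for planar graphs, within its stated time and space. All results hold for both the strong and the weak distance.
\end{abstract}

\section{Introduction}

The \frechet distance compares two curves by the largest separation that two travellers must accept when they traverse one curve each. For curves with $n$ and $m$ vertices it can be computed in roughly $nm$ time~\cite{AG,EM}, and strongly subquadratic time is impossible under the strong exponential time hypothesis~\cite{Bri}. Near-linear time approximations exist for restricted curves, such as $\kappa$-straight curves~\cite{AKW,AHKWW} and $c$-packed curves~\cite{DHW,CHHO,BDHR}.

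\subparagraph{The \frechet distance in a graph.}
Driemel, van der Hoog and Rotenberg~\cite{DHR} moved the problem to the shortest path metric of a weighted planar graph with $N$ vertices. Let $P$ be a $\kappa$-straight path with $n$ vertices and $Q$ a walk with $m$ vertices. To \emph{$\lambda$-decide} the distance is to conclude correctly, for a given $\rho$, either that $\FD(P,Q)>\rho$ or that $\FD(P,Q)\le\lambda\rho$. They state two algorithmic theorems.
\begin{description}
\item[(I)] The distance can be $(\kappa+1)$-decided in $O((n+m)\log^{2+o(1)}N+N^{1+o(1)})$ time and $O(N^{1+o(1)})$ space. They call this their main theorem \cite[Section~3]{DHR}.
\item[(II)] For $\alpha\le 1/2$, the strong and the weak distance can be $(1+\alpha)(1+\alpha+\beta)$-decided in $O(N\log N/\alpha+n+\frac{\kappa m}{\alpha\beta})$ time and $O(N\log N/\alpha)$ space \cite[Section~4 and Appendix~C]{DHR}.
\end{description}
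They also give conditional lower bounds, later strengthened in~\cite{HHRW}, which we do not treat.

\subparagraph{Earlier proofs.}
The proof of (I) analyses a greedy walk that queries the exact distance oracle of Long and Pettie~\cite{LP}. The proof of (II) combines a compression of $P$, a Voronoi diagram, windows in a three-valued matrix, and Thorup's approximate oracle~\cite{Tho04}. The simplest later argument that we know is by van der Hoog, Rotenberg and Wong~\cite{HRW}. Following~\cite{DHW}, they simplify $P$ and explore the free space with one oracle query per cell. This is short once the oracle is granted, and it covers $c$-packed curves too.

In a graph, however, most of the work lies in the oracle. The construction time used in (I) was only established in 2026, by Mozes and Prigan~\cite{MP}. Thorup's oracle has the size used in (II), but its published construction time is $O(N\log^3N/\alpha^2)$ \cite[Theorem~3.19]{Tho04}; see also~\cite{KKS}.

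\subparagraph{Contribution and organisation.}
We prove (I) and (II) as stated, without an oracle. Section~\ref{sec:prelim} fixes notation and states the two classical tools that we use. Section~\ref{sec:any} has two short lemmas and uses no planarity. It proves (I), for which Dijkstra's algorithm is the only tool needed, and it gives a $(1+\eps)$-decision in every graph. Section~\ref{sec:planar} reuses these lemmas to prove (II).

The greedy cutting of $P$ is the simplification of~\cite{DHW}, in the arc-length form of~\cite{HRW}, and Lemma~\ref{lem:lattice} is a variant of their standard argument. That straightness leaves few free cells per row is known from~\cite{AHKWW,DHR}. Recursing on shortest-path separators is due to Thorup~\cite{Tho04} and Klein~\cite{Kle}, and evenly spaced points on such separators appear, for instance, in~\cite{WY}. What we add is Lemma~\ref{lem:colour}, which computes the free cells directly, and its use in place of the oracle. It replaces the single Voronoi diagram of~\cite{DHR} by one diagram per colour. Grouping by residues is a familiar device~\cite{Bak}, but we know of no earlier use of it for this problem.

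\subparagraph{The dependence on $\eps$.}
The abstract of~\cite{DHR}, and the corollary to (II) there, quote the time $O(N\log N/\sqrt\eps+n+\kappa m/\eps)$ for the factor $1+\eps$. This is derived from (II) by setting $\alpha=\beta=(\sqrt{8\eps+9}-3)/4$. For $\eps\le1$ that value is $\Theta(\eps)$, so the substitution actually gives $O(N\log N/\eps+n+\kappa m/\eps^2)$. We prove this corrected bound. Our results meet the quoted bound when $\eps$ is fixed, when $m=\Omega(N)$, or when $\kappa=O(\sqrt\eps\log N)$. We do not prove it in the remaining range, where it does not follow from (II) either.

\section{Preliminaries}
\label{sec:prelim}

Let $G$ be a connected undirected graph with $N$ vertices, and let $|G|$ count its vertices and edges. As in~\cite{DHR}, we work on a word RAM and the edge weights are non-negative integers of $O(\log N)$ bits. We write $d$ for the distance in $G$ and $d_H$ for the distance in a graph $H$. The distance to a vertex set is the distance to its nearest member. Space bounds exclude the input.

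A path $R$ in $H$ is \emph{$\kappa$-straight} if each of its subpaths $R[x,y]$ has length at most $\kappa\, d_H(x,y)$. Thus shortest paths are $1$-straight. Throughout, $P=(p_1,\dots,p_n)$ is a $\kappa$-straight path in $G$ for a given $\kappa\ge1$, and $Q=(q_1,\dots,q_m)$ is any walk in $G$. Note that $n\le N$.

\subparagraph{Discrete \frechet distance.}
A \emph{lattice walk} in $[n]\times[m]$ leads from $(1,1)$ to $(n,m)$ and changes each coordinate by at most one per step. It is \emph{monotone} if no coordinate ever decreases. Its \emph{cost} is the largest $d(p_i,q_j)$ over its points $(i,j)$. The strong distance is the least cost of a monotone lattice walk, and the weak distance is the least cost of any lattice walk. Below, $\FD(P,Q)$ denotes either one.

\subparagraph{From deciding to approximating.}
Distances are integers, so we may assume $\rho>0$: to treat $\rho=0$, use $\rho=1/(2\lambda)$ instead. Distances are also at most $N^{O(1)}$. Hence a binary search with $O(\log N)$ decisions finds an integer $\rho$ with $\rho-1<\FD(P,Q)\le\lambda\rho$. Then $\rho\le\FD(P,Q)\le\lambda\rho$, which is a $\lambda$-approximation.

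\subparagraph{Shortest paths and separators.}
We use two published results.

\begin{fact}[Thorup~\cite{Tho99}]
\label{fact:sssp}
Given a connected undirected graph $H$ with non-negative integer weights and a nonempty vertex set $X$, one can compute in $O(|H|)$ time all distances $d_H(v,X)$ and a shortest-path forest rooted at $X$. In particular, every vertex learns a nearest vertex of $X$.
\end{fact}

Thorup states this for one source and positive weights. For the form above, merge $X$ into one vertex and contract the zero-weight edges to get the distances. Then search from $X$ along the edges $uv$ whose weight equals $d_H(v,X)-d_H(u,X)$ to get the forest. Dijkstra's algorithm can replace Fact~\ref{fact:sssp} everywhere, at the price of a factor $\log N$ in the terms that involve the size of the graph.

\begin{fact}[Lipton and Tarjan~\cite{LT}; in this form, {\cite[Section~2]{Tho04}}]
\label{fact:sep}
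Given a planar graph $H$, a rooted spanning tree of $H$ and a vertex set $S$, one can find in $O(|H|)$ time three tree paths starting at the root such that, once their vertices are deleted, each component contains at most $|S|/2$ vertices of $S$.
\end{fact}

\section{A \texorpdfstring{$(\kappa+1)$}{(k+1)}- and a \texorpdfstring{$(1+\eps)$}{(1+e)}-approximation in any graph}
\label{sec:any}

We first show that it suffices to know which pieces of $P$ are close to each vertex of $Q$. We then compute this information for all vertices at once.

\begin{lemma}
\label{lem:lattice}
Partition the vertices of $P$ into consecutive subpaths $B_1,\dots,B_k$, called blocks. Suppose that for any vertex $q$ we can produce, in time $T\ge1$, a list $L(q)$ of blocks such that
\begin{enumerate}[(a)]
\item if $d(B,q)\le\rho$, then $B\in L(q)$, and
\item if $B\in L(q)$, then $d(p,q)\le\rho'$ for every $p\in B$.
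\end{enumerate}
Then we can conclude either $\FD(P,Q)>\rho$ or $\FD(P,Q)\le\rho'$ in $O(n+mT)$ time and $O(n)$ additional space.
\end{lemma}

\begin{proof}
Call $(t,j)\in[k]\times[m]$ \emph{free} if $B_t\in L(q_j)$. We test whether $[k]\times[m]$ has a lattice walk of free points, which must be monotone in the case of the strong distance.

Suppose that $\FD(P,Q)\le\rho$. In an optimal walk, replace each $(i,j)$ by $(t,j)$, where $p_i\in B_t$. The new walk is free by (a), and it is monotone if the old one is. So if the test fails, then $\FD(P,Q)>\rho$.

Suppose that the test succeeds. Each free point $(t,j)$ stands for the horizontal segment $\{(i,j):p_i\in B_t\}$, on which all distances are at most $\rho'$ by (b). We copy the steps of the free walk in $[n]\times[m]$, starting at $(1,1)$. Before a step that changes the block, we move along the current segment to its end next to the new block. After the last step, we move along the last segment to $(n,m)$. This walk stays on the segments of free points, and it is monotone if the free walk is. So $\FD(P,Q)\le\rho'$.

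The test runs row by row. We mark the free points of two consecutive rows in two reusable arrays of length $k$. For the strong distance, we carry forward the reachable points of row $j$. For the weak distance, we carry forward the partition of $(1,1)$ and the free points of row $j$ into classes that are connected within rows $1,\dots,j$. In both cases, advancing by one row is a search in a graph of size $O(T)$.
\end{proof}

\subparagraph{$\delta$-blocks.}
For $\delta>0$, we cut a path greedily into \emph{$\delta$-blocks}. A new block begins at the first vertex that lies more than $\delta$, along the path, beyond the first vertex of the current block. So each block has length at most $\delta$, and the first vertices of consecutive blocks are more than $\delta$ apart along the path.

\begin{lemma}
\label{lem:colour}
Let $R$ be a $\kappa$-straight path in a connected graph $H$, let $r,\delta>0$, and let $K=\lfloor2\kappa r/\delta\rfloor+2$. Give the $t$-th $\delta$-block of $R$ the colour $t\bmod K$. Then each vertex $v$ of $H$ is within distance $r$ of at most one block of each colour. In $O(K|H|)$ time we can compute for every $v$ a \emph{table}, indexed by colour, of these blocks and their distances to $v$.
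\end{lemma}

\begin{proof}
Let $x$ and $y$ lie in blocks $s<t$, both within distance $r$ of $v$. The subpath $R[x,y]$ contains the first vertices of blocks $s+1,\dots,t$, so
\[
(t-s-1)\,\delta\;\le\;\text{length of }R[x,y]\;\le\;\kappa\,d_H(x,y)\;\le\;2\kappa r .
\]
Hence $0<t-s<K$, and the two colours differ.

For each colour that occurs, apply Fact~\ref{fact:sssp} to the set of all vertices of that colour. If the source nearest to $v$ is within distance $r$, then its block and its distance form the entry of $v$. Otherwise the entry is empty.
\end{proof}

\begin{theorem}
\label{thm:any}
Let $G$ be any graph, $P$ a $\kappa$-straight path and $Q$ a walk in $G$. For every $\eps>0$, we can $(1+\eps)$-decide $\FD(P,Q)$ in $O((1+\kappa/\eps)(|G|+m))$ time and $O((1+\kappa/\eps)|G|)$ space.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:colour} to $P$ with $r=\rho$ and $\delta=\eps\rho$, and let $L(q)$ be the table of $q$. It holds exactly the blocks within distance $\rho$ of $q$, and each has length at most $\eps\rho$. So Lemma~\ref{lem:lattice} applies with $\rho'=(1+\eps)\rho$ and $T=O(K)=O(1+\kappa/\eps)$.
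\end{proof}

The choice $\eps=\kappa$ gives $K=4$ colours, and a planar graph has $|G|=O(N)$. This proves (I), with room to spare even if Dijkstra's algorithm is used.

\begin{corollary}
\label{cor:kappa}
If $G$ is planar, we can $(\kappa+1)$-decide $\FD(P,Q)$ in $O(N+m)$ time and $O(N)$ space. We can compute a $(\kappa+1)$-approximation in $O((N+m)\log N)$ time.
\end{corollary}

\section{A \texorpdfstring{$(1+\eps)$}{(1+e)}-approximation in a planar graph}
\label{sec:planar}

Theorem~\ref{thm:any} with $\eps=\alpha+\beta$ already gives (II) when $\kappa=O(\log N)$ and $\beta\le1$. To cover every $\kappa$, we must remove the factor $\kappa$ from the term in $N$. We do so by colouring separator paths, which are $1$-straight whatever $P$ looks like.

\begin{lemma}
\label{lem:planar}
Let $H$ be a connected planar graph, $S$ a nonempty vertex set, $r>0$ and $0<\alpha\le1$. After $O(|H|\log(2|S|)/\alpha)$ preprocessing time, we can answer the following query in $O(|S|/\alpha)$ time. Given a vertex $q$, report every $s\in S$ with $d_H(s,q)\le r$, and report no $s$ with $d_H(s,q)>(1+\alpha)r$.
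\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:sep} to a shortest-path tree of $H$. The three resulting paths are $1$-straight. Apply Lemma~\ref{lem:colour} to each of them in $H$, with radius $r$ and $\delta=\alpha r$, so that every vertex gets three tables of size $O(1/\alpha)$. Then delete the paths and recurse on each component $H'$ that meets $S$, with the set $S\cap V(H')$. There are at most $1+\log_2|S|$ levels. The graphs on one level are disjoint, so each level takes $O(|H|/\alpha)$ time.

To answer a query, compare the tables of $q$ with those of each $s\in S$, colour by colour. Report $s$ if they share a block $B$ with
\[
d_H(s,B)+d_H(B,q)\le r .
\]
Then repeat the query in the component that contains $q$, if we recursed on one. The set $S$ at least halves on each level, so the time is $O((|S|+|S|/2+\cdots)/\alpha)=O(|S|/\alpha)$.

A block has length at most $\alpha r$, and distances in a subgraph are at least those in $H$. So every reported $s$ has $d_H(s,q)\le(1+\alpha)r$. Conversely, let $d_H(s,q)\le r$ and take a shortest path from $s$ to $q$. If it meets a block $B$ of one of the three paths, then the displayed inequality holds and $B$ is in both tables. Otherwise it lies within one component, and $s$ is reported by induction.
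\end{proof}

\begin{theorem}
\label{thm:planar}
Let $G$ be a planar graph, $P$ a $\kappa$-straight path and $Q$ a walk in $G$. For $0<\alpha\le1$ and $0<\beta\le\kappa$, we can $(1+\alpha)(1+\beta)$-decide $\FD(P,Q)$ in $O(N\log N/\alpha+\frac{\kappa m}{\alpha\beta})$ time and $O(N\log N/\alpha)$ space.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:colour} to $P$ with $r=\rho$ and $\delta=\kappa\rho$, so that $K=4$. Call the resulting pieces of $P$ \emph{sections}. For a section $C$, let $H_C$ be the subgraph induced by the vertices within distance $\rho$ of $C$. It is connected, as it contains $C$ and a shortest path to $C$ from each of its vertices. Each vertex of $G$ lies in at most four of these graphs. So they have total size $O(N)$, and we read them off the tables in $O(N)$ time.

Cut each section $C$ into $(\beta\rho/2)$-blocks, and let $S_C$ be the set of their first vertices. Then $|S_C|\le1+2\kappa/\beta=O(\kappa/\beta)$, and also $|S_C|\le N$. Apply Lemma~\ref{lem:planar} to each pair $(H_C,S_C)$ with $r=(1+\beta/2)\rho$. This takes $O(N\log N/\alpha)$ time and space in total.

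To produce $L(q)$, query the at most four graphs $H_C$ that contain $q$, and list the blocks whose first vertex is reported. This takes $T=O(\frac{\kappa}{\alpha\beta})$ time. It remains to check the conditions of Lemma~\ref{lem:lattice} for a block $B\subseteq C$ with first vertex $s$.
\begin{enumerate}[(a)]
\item If $d(B,q)\le\rho$, then $H_C$ contains both $B$ and a shortest path from $q$ to $B$. Hence $d_{H_C}(s,q)\le\beta\rho/2+\rho=r$, and $B$ is listed.
\item If $B$ is listed, then every $p\in B$ has $d(p,q)\le\beta\rho/2+(1+\alpha)r\le(1+\alpha)(1+\beta)\rho$.\qedhere
\end{enumerate}
\end{proof}

Since $(1+\alpha)(1+\beta)\le(1+\alpha)(1+\alpha+\beta)$, this proves (II) for $\beta\le\kappa$. For $\beta>\kappa$, Corollary~\ref{cor:kappa} gives a better factor in time linear in the input. Finally, we set $\alpha=\beta=\eps/3$ and use the faster of our two algorithms.

\begin{corollary}
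If $G$ is planar and $0<\eps\le1$, we can $(1+\eps)$-decide $\FD(P,Q)$ in time
\[
O\left(\min\left\{\frac{\kappa(N+m)}{\eps},\ \frac{N\log N}{\eps}+\frac{\kappa m}{\eps^2}\right\}\right).
\]
Computing a $(1+\eps)$-approximation takes a further factor $O(\log N)$.
\end{corollary}

\section{Concluding remarks}

An oracle answers arbitrary distance queries at all scales. The decision problem only asks for distances to one straight path at one scale, and a periodic colouring of that path supplies them. The price is that our tables depend on $P$ and $\rho$. They serve any number of walks $Q$, but an oracle remains preferable when many short paths are compared in one large graph. We leave open whether the time $O(N\log N/\sqrt\eps+\kappa m/\eps)$ can be attained for all values of the parameters.

\end{document}
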